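\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\capa}{cap}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\eps{\varepsilon}
\newcommand\cT{\mathcal T}
\newcommand\cY{\mathcal Y}
\newcommand\cF{\mathcal F}

\begin{document}

\title{Cyclic Subsets in Regular Graphs of Every Density below Dirac's Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of vertices is cyclic if it induces a Hamiltonian subgraph. Liu, Niu, Wang and Yan proved that an $n$-vertex $d$-regular graph with $d=\Omega(n)$ and $q=\lfloor n/(d+1)\rfloor\ge2$ has at least $(q-o(1))2^{n/q}$ cyclic subsets.

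We remove the density assumption and determine the minimum number of cyclic subsets up to a factor $1+o(1)$ as $d\to\infty$, uniformly for all $n\ge 2d$. The staircase bound $(1-o(1))q2^{n/q}$ holds whenever $d-\sqrt n\to\infty$ and can fail when $d=\sqrt n+O(1)$. The best bound of this form that holds for all $n\ge 2d+2$ is $(5/8-o(1))q2^{n/q}$. We also answer the two questions of Liu, Niu, Wang and Yan on exact minimizers. For large even $d$, the graph $qK_{d+1}$ is the unique minimizer for every $q$. For large odd $d$, it ceases to be a minimizer at $q=(1+o(1))2^{d-1}$. At the Dirac boundary, the unique minimizer for large $d$ is $K_{d,d}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Dirac's theorem, an $n$-vertex graph in which all degrees are at least $n/2$ has a Hamiltonian cycle. A graph with smaller degrees need not have one, but many of its induced subgraphs still do, and this paper is about their number. A set $S\subseteq V(G)$ is \emph{cyclic} if $G[S]$ is Hamiltonian.\footnote{As in~\cite{LNWY}, the empty set, single vertices and edges count as cyclic. An $n$-vertex $d$-regular graph has exactly $1+n+nd/2$ such sets, so this convention does not affect which graphs are extremal.} Let $\Cyc(G)$ be the number of cyclic subsets of $G$, and let $\cyc(n,d)$ be its minimum over all $n$-vertex $d$-regular graphs. We always assume that $nd$ is even.

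Koml\'os conjectured that $K_{d+1}$ has the fewest cyclic subsets among graphs of minimum degree $d$, and Kim, Liu, Sharifzadeh and Staden~\cite{KLSS} proved this for large $d$. They also recorded a question of Perkins on the least number of cyclic subsets per vertex. Cambie, Gao and Liu~\cite{CGL} obtained a bound that is linear in the order: their theorem gives $\Omega(n)\cdot 2^{\Omega(d/\log^{16}d)}$ cyclic subsets in every graph of large average degree $d$.

For dense regular graphs, sharp results are known. Answering a question of Erd\H{o}s and Faudree, Dragani\'c, Keevash and M\"uyesser~\cite{DKM} showed that $\cyc(n,n/2+1)=(1/2+o(1))2^n$. Below Dirac's threshold, Liu, Niu, Wang and Yan~\cite{LNWY} proved the \emph{staircase bound}
\begin{equation}\label{eq:staircase}
\cyc(n,d)\ge(1-o(1))\,q\,2^{n/q},\qquad q=\left\lfloor\frac n{d+1}\right\rfloor\ge2,
\end{equation}
under the assumption $d=\Omega(n)$, and they showed that $\cyc(2d,d)=2^{(2-o(1))d}$. They asked whether $qK_{d+1}$, for fixed $q$ and large $d$, and $K_{d,d}$ are exact minimizers.

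Our main result gives the asymptotic value of $\cyc(n,d)$ with no assumption on the density. Two constructions compete. Write $n=q(d+1)+r$ with $0\le r\le d$. The first construction divides the vertices as equally as possible among $q$ dense pieces. Its number of cyclic subsets is about
\[
\Phi(n,d):=(n-qa+q)\,2^{a},\qquad\text{where } a=\lfloor n/q\rfloor .
\]
The second construction places spare vertices in an undersized clique, and makes up their degrees by attaching them to the other pieces. For example, take $K_{d-1}$ and, for each of its vertices $v$, take a new copy of $K_{d+1}$ and use $v$ to subdivide one of its edges. This graph is $d$-regular, with $q=d-1$ and $n/q=d+2$. It has only about $\frac54q2^{d+1}=\frac58q2^{n/q}$ cyclic subsets. For even $k\ge2$, the saving made by constructions of this kind is described by
\[
D_k(h,q):=\frac{k+1}{2^k}\,h+
\begin{cases}
\frac3{16}\min\{h,\,q-h\}&\text{if }k=4,\\[2pt]
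\frac9{64}\min\{h,\,(q-h)/2\}&\text{if }k=6,\\[2pt]
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
For every $\xi>0$ there is $d_0$ such that the following holds for all $d\ge d_0$ and all $n\ge 2d+2$. Write $n=q(d+1)+r$ with $0\le r\le d$, let $h=\min\{q,r\}$, and let $k$ be the least even integer with $k\ge d+1-h$. Then
\[
\cyc(n,d)=(1\pm\xi)\left(\Phi(n,d)-D_k(h,q)\,2^{d+1}\right).
\]
\end{theorem}

The correction term matters only when $h=d-O(1)$ and $q=O(d)$. In the linear range it is negligible, and Theorem~\ref{thm:main} improves~\eqref{eq:staircase} by the factor $(1+\theta)2^{-\theta}$, where $\theta$ is the fractional part of $n/q$. The theorem also shows how far the staircase bound extends.

\begin{corollary}\label{cor:staircase}
Let $d\to\infty$ and $n\ge 2d+2$.
\begin{enumerate}
\item[(i)] The bound~\eqref{eq:staircase} holds if $d-\sqrt n\to\infty$ or $d=o(\sqrt n)$. There is no constant $C$ for which the assumption $d\ge\sqrt n+C$ suffices.
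\item[(ii)] In all cases $\cyc(n,d)\ge(5/8-o(1))\,q\,2^{n/q}$, and the constant $5/8$ is best possible.
\end{enumerate}
\end{corollary}

Our second theorem is exact. It answers the first question from~\cite{LNWY}, with $q$ allowed to grow, and it settles the version of Perkins's question for regular graphs of large degree. The answer depends on the parity of $d$.

\begin{theorem}\label{thm:exact}
Let $d$ be sufficiently large and let $G$ be an $n$-vertex $d$-regular graph.
\begin{enumerate}
\item[(i)] If $d$ is even, then $\Cyc(G)\ge1+\frac n{d+1}(2^{d+1}-1)$, with equality if and only if $G$ is a disjoint union of copies of $K_{d+1}$.
\item[(ii)] If $d$ is odd, then $\Cyc(G)\ge1+\frac n{d+1}(2^{d+1}-d)$.
\end{enumerate}
For every $n$, these bounds are best possible up to an additive constant depending only on $d$.
\begin{enumerate}
\item[(iii)] Let $\eps>0$ and let $d$ be odd and large in terms of $\eps$. Among $d$-regular graphs on $q(d+1)$ vertices, $qK_{d+1}$ is the unique minimizer of $\Cyc$ if $q\le(1-\eps)2^{d-1}$, and it is not a minimizer if $q\ge(1+\eps)2^{d-1}$.
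\end{enumerate}
\end{theorem}

Two orders with $d\le n/2$ remain, namely $n=2d$ and $n=2d+1$. The next result covers them and answers the second question from~\cite{LNWY}.

\begin{proposition}\label{prop:boundary}
For sufficiently large $d$, the graph $K_{d,d}$ is the unique minimizer of $\Cyc$ among $d$-regular graphs on $2d$ vertices, so $\cyc(2d,d)=\binom{2d}d+2d$. For even $d\to\infty$, we have $\cyc(2d+1,d)=(4+o(1))\binom{2d}d$.
\end{proposition}

The argument in~\cite{LNWY} applies the regularity lemma to $G$ itself, which requires linear degree. We work instead with the blocks of $G$, and show that a block with few cyclic subsets breaks into dense pieces. The main remaining task is to control how dense blocks can overlap in cut vertices, which is the source of the correction term.

Section~\ref{sec:overview} outlines the proof. Section~\ref{sec:decomp} proves the decomposition lemma, and Section~\ref{sec:blocks} counts cyclic subsets in dense blocks. Sections~\ref{sec:few} and~\ref{sec:many} handle the two cases of the lower bound, which are put together in Section~\ref{sec:proof}. Section~\ref{sec:boundary} proves Proposition~\ref{prop:boundary}, and Section~\ref{sec:conclusion} lists what remains open.

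\section{Proof overview}\label{sec:overview}

Let $c(F)$ be the number of cyclic subsets of a graph $F$ that have at least three vertices. Every cycle lies in a single block, so $c(G)=\sum_B c(B)$, where $B$ runs over the blocks of $G$.

\subsection*{From sparse to dense}
If $F$ has maximum degree $d$ and $c(F)\le|F|4^d$, then deleting a small random set of vertices destroys almost all cyclic subsets of size much larger than $d$. A depth-first search then cuts $F$ into pieces of order $O(d)$, to which the regularity lemma applies. It follows that a block in which few vertices are cut vertices either has at most $1.7d$ vertices or has at least $2^{1.6d}$ cyclic subsets per vertex. This is enough when $q$ is much larger than $d$. For $q=O(d)$ we single out certain \emph{major} blocks, each of order at least $(1-o(1))d$, and distinguish two cases.

\subsection*{Case (a): at most $q$ major blocks}
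Here we account for all but $o(q)$ vertices of $G$, and convexity gives the bound $(1-o(1))\Phi(n,d)$.

\subsection*{Case (b): more than $q$ major blocks}
Some family of major blocks now covers too few vertices to give $d+1$ to each member. Suppose it falls short by $j$. A colouring argument finds $(1-o(1))d$ disjoint sets of vertices, each of which sends at least $j$ edges into blocks outside the family. Absorbing $t$ such edges from one vertex increases the count in a dense block by a proportion of about
\[
\phi(t):=1-(t+1)2^{-t},
\]
the probability that a random subset of a $t$-set has at least two elements. Optimizing these costs gives $D_k$.

\medskip
Several tools come from earlier work. Counting half-sized subsets of regular pairs, and multiplying the counts in two dense pieces joined by two disjoint paths, are used in~\cite{KLSS,LNWY}. Lemma~\ref{lem:dense} adapts~\cite[Lemma~5.2]{LNWY}. The double counting of ancestors and descendants in a search tree follows Riordan~\cite{Riordan}, and Section~\ref{sec:boundary} follows the strategy of~\cite{DKM}.

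\medskip
\noindent\textbf{Notation.}
We write $|F|$ for the order of $F$, and $e(U)$ for the number of edges inside a set $U$. In a hierarchy, $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$. Asymptotic notation refers to a sequence of graphs with $d\to\infty$, and we pass to subsequences whenever this is convenient. Throughout, $\eta=10^{-5}$ and $K=\lceil d^{1/4}\rceil$, and we put $\phi(\infty)=1$.

\section{Decomposition into Flexible Sets}\label{sec:decomp}

Let $F$ be a graph of maximum degree at most $d$. The \emph{weight} of $U\subseteq V(F)$ is $w(U)=2e(U)/d$, so $w(U)\le|U|$. We call $U$ \emph{$\eps$-flexible} if $\delta(F[U])\ge20$ and, for all distinct $x,y\in U$, the $x$--$y$ paths of length at least two in $F[U]$ have at least $2^{w(U)-\eps d}$ different vertex sets.

\begin{lemma}\label{lem:decomp}
Let $1/d\ll1/M\ll\eps<1$. Let $F$ be a graph with $\Delta(F)\le d$, $|F|\ge d/2$ and $c(F)\le|F|4^d$. Then there are disjoint $\eps$-flexible sets, each of size at most $Md$, such that all but at most $\eps d|F|$ edges of $F$ lie inside one of them.
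\end{lemma}

\begin{proof}
Put $\gamma=\eps/10$, $\lambda=\lceil2d/\gamma\rceil$ and $\Lambda=\lceil\lambda/\gamma\rceil$.

\smallskip
\noindent\textbf{Step 1: pieces of order $O(d)$.}
Delete each vertex independently with probability $\gamma$. The expected number of surviving cyclic subsets of size at least $\lambda$ is at most $|F|4^de^{-2d}\le\gamma|F|$. Delete a further vertex from each of them. In some outcome we have deleted at most $2\gamma|F|$ vertices, and no cycle of length at least $\lambda$ remains.

Take a depth-first search forest of the remaining graph. Every edge joins a vertex to one of its ancestors, and the two depths differ by less than $\lambda$. Divide the depths into intervals of length $\Lambda$, and delete the edges between different intervals. For some shift of the intervals this removes at most $\gamma d|F|$ edges. A vertex has at most $\Lambda$ ancestors in its own interval, counting itself. Hence at most $\gamma|F|$ vertices have more than $\Lambda/\gamma$ descendants in their own interval, again counting themselves. Delete these vertices too.

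In each remaining component, a vertex of least depth is an ancestor of all the others. So each component has at most $\Lambda/\gamma$ vertices. We have lost at most $4\gamma d|F|$ edges. Group the components and the deleted vertices into parts of order between $d/2$ and $Md$. It now suffices to treat a graph $F$ of order $N\in[d/2,Md]$, losing at most $\gamma dN$ edges.

\smallskip
\noindent\textbf{Step 2: the sets.}
Let $1/d\ll\rho\ll\mu\ll1/M$. The degree form of the regularity lemma~\cite{KS} gives a partition $V_0,V_1,\dots,V_t$ and a spanning subgraph $F'$ with the following properties. The number $t$ is bounded in terms of $\rho$, we have $|V_0|\le\rho N$, and $V_1,\dots,V_t$ have a common size $L$ and are independent in $F'$. Every vertex loses at most $(\mu+\rho)N$ edges in $F'$. For $i,j\ge1$, the pair $F'[V_i,V_j]$ is either empty or $\rho$-regular with density at least $\mu$. Let $R$ be the graph on $[t]$ formed by the non-empty pairs.

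For each component $R'$ of $R$ that has an edge, let $U$ consist of those vertices in the clusters of $R'$ that have at least $\mu L/2$ neighbours, in $F'$, in some cluster. By regularity, $U$ misses at most $\rho L$ vertices of each cluster of $R'$. So every vertex of $U$ has at least $\mu L/3\ge20$ neighbours in some $V_i\cap U$. At most $\mu N^2\le\gamma dN$ edges of $F$ either are not edges of $F'$ or lie inside none of the sets $U$.

\smallskip
\noindent\textbf{Step 3: flexibility.}
Fix $R'$, its set $U$, and distinct $x,y\in U$. In each $(V_i\cap U)\setminus\{x,y\}$ with $i\in R'$, choose three disjoint sets: a \emph{reserve} of size $\lceil5\sqrt\rho L\rceil$ and two \emph{cells} of size $L'=\lfloor(1/2-3\sqrt\rho)L\rfloor$. We can arrange that each of $x$ and $y$ has at least $2\sqrt\rho L$ neighbours in some reserve.

Since $\Delta(F)\le d$, the numbers $e_{F'}(V_i,V_j)/(dL)$ form a fractional matching of $R'$. Its value is at least $(e(U)-\mu N^2)/(dL)$. Every graph has a maximum fractional matching with values in $\{0,1/2,1\}$; see~\cite{LP}. So we can form $P\ge2(e(U)-\mu N^2)/(dL)$ disjoint pairs of cells, each pair lying in adjacent clusters. Then $2PL'\ge w(U)-\eps d/2$.

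Choose a subset of size $\lfloor L'/2\rfloor$ in each paired cell. There are $2^{2PL'-o(d)}$ choices. Given one, use the connectivity of $R'$ to form a sequence of sets $Y_1,\dots,Y_p$ such that
\begin{itemize}
\item consecutive terms lie in adjacent clusters;
\item $Y_1$ and $Y_p$ are the reserved neighbourhoods of $x$ and $y$;
\item each chosen pair of subsets $X,X'$ occupies one stretch $X,X',X,X',\dots$, in which each of the two sets occurs $|X|-\lceil\sqrt\rho L\rceil$ times;
\item there are $O(t^2)$ other terms, all of which are reserves.
\end{itemize}
We pick distinct vertices $z_s\in Y_s$ in turn. Every term always has at least $\sqrt\rho L$ unused vertices. By regularity, all but at most $\rho L$ vertices of $Y_s$ have at least $(\mu-\rho)\sqrt\rho L>\rho L$ unused neighbours in $Y_{s+1}$. We can therefore take each $z_s$ adjacent to $z_{s-1}$ and, if $s<p$, with more than $\rho L$ unused neighbours in $Y_{s+1}$.

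The vertex set of the path $xz_1\dots z_py$ differs from the union of the chosen subsets in at most $3\sqrt\rho N$ vertices. Each vertex set thus arises from at most $2^{\eps d/4}$ choices, and $U$ is $\eps$-flexible.
\end{proof}

Taking $x$ and $y$ adjacent shows that one $\eps$-flexible set $U$ gives $c(F)\ge2^{w(U)-\eps d}$. If $F$ is $2$-connected and $U,U'$ are disjoint $\eps$-flexible sets, then Menger's theorem gives two disjoint $U$--$U'$ paths whose interiors avoid $U\cup U'$. Closing them up inside $U$ and $U'$ gives
\begin{equation}\label{eq:two}
\text{at least }2^{w(U)+w(U')-2\eps d}\text{ cyclic subsets, all of which agree outside }U\cup U'.
\end{equation}
We need two consequences.

\begin{lemma}\label{lem:giant}
Let $d$ be large, and let $B$ be a $2$-connected graph with $\Delta(B)\le d$ and $|B|>1.7d$. If at most $\eta|B|$ vertices have degree less than $d$, then $c(B)\ge|B|2^{1.6d}$.
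\end{lemma}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:decomp} with $\eps=\eta$. The flexible sets have total weight at least $(1-3\eta)|B|$. Call such a set $U$ \emph{good} if $w(U)\ge0.99|U|$. The good sets cover all but at most $300\eta|B|<0.01|B|$ vertices. Each good set has average degree at least $0.99d$, and hence weight at least $0.98d$.

If there is just one good set, then $|B|\le2Md$ and this set has weight at least $0.98|B|>1.66d$. This contradicts $c(B)<|B|2^{1.6d}$.

Otherwise we can form $p\ge|B|/(4Md)$ disjoint pairs of good sets, with unions $Z_1,\dots,Z_p$. By~\eqref{eq:two}, for each $i$ there is a family $\cF_i$ of at least $2^{1.9d}$ cyclic subsets that agree outside $Z_i$. Draw a star with vertex set $\cF_i$ for each $i$. The union of these stars, viewed as a multigraph, is a forest. Indeed, the edges that a cycle takes from the $i$th star would form a path whose ends differ on $Z_i$, while no other edge changes the intersection with $Z_i$. A forest has more vertices than edges, so $c(B)\ge p(2^{1.9d}-1)$, which is again a contradiction.
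\end{proof}

\begin{lemma}\label{lem:hub}
Let $H$ be a $2$-connected graph with $\Delta(H)\le d$, $d/2\le|H|=O(d)$ and $c(H)\le2^{(1+o(1))d}$. Let $W$ be a set of vertices of degree at least $(1-o(1))d$. Then either $|W|\le(1+o(1))d$, or at least $(1-o(1))d$ vertices outside $W$ have degree at least $20$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:decomp} with $\eps\to0$ slowly. Only $o(d^2)$ edges are lost. So all but $o(d)$ vertices of $W$ lie in a flexible set and have $(1-o(1))d$ neighbours there. Let $W'$ be the set of these vertices. By the bound on $c(H)$, any one or two flexible sets have total weight at most $(1+o(1))d$, so they contain at most $(1+o(1))d$ vertices of $W$.

If $W'$ meets at most one flexible set, then $|W|\le(1+o(1))d$. Otherwise it meets two, which together have at least $(2-o(1))d$ vertices. All of these have degree at least $20$, and at least $(1-o(1))d$ of them are outside $W$.
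\end{proof}

\section{Dense Blocks and Branches}\label{sec:blocks}

From now on $G$ is an $n$-vertex $d$-regular graph and $q=\lfloor n/(d+1)\rfloor$. A \emph{block} is a maximal $2$-connected subgraph or a bridge. A vertex is \emph{inner} if it is not a cut vertex of $G$, and $\kappa(B)$ denotes the number of cut vertices of $G$ in a block $B$. In the \emph{block forest}, each block is joined to the cut vertices it contains. The leaves of this forest are the \emph{end-blocks}, those with $\kappa(B)=1$. Let $\ell$ be their number. We use three elementary facts.
\begin{enumerate}
\item[(B1)] A block with $\kappa(B)\le1$ has at least $d+1$ inner vertices. In particular, $\ell\le q$.
\item[(B2)] The nodes of degree at least three in the block forest have total degree at most $3\ell$.
\item[(B3)] Any $t\ge1$ blocks can be ordered so that each meets the union of the earlier ones in at most one vertex. Hence at most $t-1$ vertices lie in more than one of them, and at most $q$ blocks have order at least $d+2$.
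\end{enumerate}
For (B1), note that an end-block has an inner vertex, and so has at least $d$ inner vertices. If it had exactly $d$, they would all be adjacent to its cut vertex, which would have no neighbour elsewhere. Fact (B2) holds in every forest with $\ell$ leaves. For (B3), root the forest and order the blocks by depth.

Let $v$ be a cut vertex in a block $B$. The \emph{branch} $\Br(v,B)$ is the set of blocks that can be reached from $v$ in the block forest without using $B$. Every branch contains an end-block, and the branches at different cut vertices of $B$ are disjoint.

Call $B$ \emph{thin} if $\kappa(B)>\eta|B|$. Any other block has an inner vertex, and so has order at least $d+1$. Such a block is \emph{dense} if $|B|\le1.7d$ and \emph{giant} otherwise. Lemma~\ref{lem:giant} applies to giant blocks. Independently of this, call $B$ \emph{light} if $\kappa(B)\le K$ and \emph{heavy} otherwise. There are at most $3\ell/K$ heavy blocks, and a light block with an inner vertex is not thin.

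The \emph{core} $B^*$ of a dense block $B$ is the set of vertices with at least $10\max\{K,\kappa(B)\}$ inner neighbours in $B$. It contains all inner vertices of $B$. If $B$ is also light, then at most $10K^2$ of its inner vertices have a neighbour outside $B^*$. Some inner vertex therefore has all its neighbours in $B^*$, and so $|B^*|\ge d+1$.

We define the \emph{capacity} $\capa(B)$ of a light dense block as follows. If $|B^*|\ge d+2$, it is $\infty$. Otherwise it is the largest even $t$ such that some vertex of $V(B)\setminus B^*$ has at least $t$ inner neighbours in $B$, or $0$ if $V(B)=B^*$. All other blocks have capacity $0$. The \emph{surplus} of a set $\cY$ of blocks is $s(\cY)=\sum_{B\in\cY}\phi(\capa(B))$.

\begin{proposition}\label{prop:branch}
Suppose that $G$ has no giant block.
\begin{enumerate}
\item[(i)] If $G$ has $b$ light dense blocks, then $c(G)\ge(1-o(1))(b+s(\cY))2^{d+1}$ for every set $\cY$ of blocks.
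\item[(ii)] Let $k\ge2$ be even, and let $\cY$ be a union of pairwise disjoint branches $\Br(v_i,B_i)$ such that $d_{B_i}(v_i)\ge20$ for all $i$ and $\sum_i(d-d_{B_i}(v_i))\ge k-1$. Then either $s(\cY)\ge\phi(k)$, or else $k\in\{4,6\}$, $s(\cY)=k/8$ and $\cY$ has exactly $k/2$ blocks of positive capacity.
\end{enumerate}
\end{proposition}

We begin with a single dense block. A graph is \emph{Hamilton-connected} if any two vertices are the ends of a Hamiltonian path. We use the following closure theorem of Bondy and Chv\'atal~\cite{BC}: if $u,v$ are non-adjacent vertices of a $p$-vertex graph $F$ with $d_F(u)+d_F(v)\ge p+1$, then $F$ is Hamilton-connected if and only if $F+uv$ is.

\begin{lemma}\label{lem:dense}
The following hold uniformly over all dense blocks $B$.
\begin{enumerate}
\item[(i)] $c(B)\ge(1-o(1))2^{|B^*|}$.
\item[(ii)] If some $y\in V(B)\setminus B^*$ has at least $t$ inner neighbours in $B$, then $c(B)\ge(1+\phi(t)-o(1))2^{|B^*|}$.
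\item[(iii)] If $V(B)\ne B^*$, then $c(B)\ge(5/4-o(1))2^{|B^*|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a uniformly random subset of $B^*$. By Chernoff's inequality, with probability $1-O(d)e^{-\Omega(K)}=1-o(1)$ we have $|S|\le0.9d$, every inner vertex of $B$ has at least $0.49d$ inner neighbours in $S$, and every vertex of $B^*$ has at least $\kappa(B)+2$ neighbours in $S$.

Apply the closure operation to $G[S]$. First, all pairs of inner vertices can be joined. Each inner vertex then has degree at least $|S|-\kappa(B)-1$, so it can be joined to every other vertex. Now all degrees are at least $0.49d$, and all remaining pairs can be joined. Thus $G[S]$ is Hamilton-connected, which gives (i).

For such $S$, the set $S\cup\{y\}$ is cyclic whenever $S$ contains two neighbours of $y$. This gives (ii). If $V(B)\ne B^*$, then by $2$-connectivity $B$ has a path with distinct ends in $B^*$ and with non-empty interior $Q$ outside $B^*$. Both ends lie in $S$ with probability $1/4$, and then $S\cup Q$ is cyclic if $G[S]$ is Hamilton-connected. This gives (iii).
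\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:branch}]
Part (i) follows by summing the bounds of Lemma~\ref{lem:dense} over the light dense blocks.

For (ii), first consider an end-block $B$ with cut vertex $v$. It is light and dense. If its capacity is finite, then by (B1) its core consists of exactly its $d+1$ inner vertices. Their degrees have an even sum, so $d_B(v)$ is even. In all cases,
\begin{equation}\label{eq:end}
\capa(B)\ge\max\{2,d_B(v)\}.
\end{equation}
We may assume that $s(\cY)<1$. As $\phi(2)=1/4$, the set $\cY$ then has at most three end-blocks, and all its capacities are finite.

\begin{claim}
The blocks of $\Br(v_i,B_i)$ have total capacity at least $d-d_{B_i}(v_i)$.
\end{claim}

\begin{poc}
Write $v=v_i$, and let $B\ne B_i$ be a block containing $v$. It suffices to show that $B$ and the branches at its other cut vertices have total capacity at least $d_B(v)$. For an end-block this is~\eqref{eq:end}. So suppose that $B$ has $u\ge1$ other cut vertices. Then $u\le3$, and by~\eqref{eq:end} their branches have total capacity at least $2u\ge u+1$.

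The vertex $v$ has at least $d_B(v)-u$ inner neighbours in $B$. If it has none, we are done. Otherwise $B$ is light and dense, with $|B^*|=d+1$. If $v\notin B^*$, then $\capa(B)\ge d_B(v)-u-1$, and again we are done.

Suppose finally that $v\in B^*$. Since $d_B(v)\le d-20$, at least $17$ inner vertices of $B$ are not adjacent to $v$. Each of them has a neighbour in $V(B)\setminus B^*$, a set of at most three vertices. So $\capa(B)\ge6$, and $s(\cY)\ge\phi(6)+\phi(2)>1$, a contradiction.
\end{poc}

Capacities are even, so the total capacity of $\cY$ is at least $k$. We have $\phi(2)=\frac14$, $\phi(4)=\frac{11}{16}$ and $\phi(6)=\frac{57}{64}$. Since $s(\cY)<1$, the list of positive capacities is either a single number $t\ge k$, or one of $(2,2)$, $(2,4)$ and $(2,2,2)$. These three lists have surplus $\frac12$, $\frac{15}{16}$ and $\frac34$. The surplus is less than $\phi(k)$ only for $(2,2)$ with $k=4$ and for $(2,2,2)$ with $k=6$.
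\end{proof}

\section{The Balanced Case: At Most $q$ Major Blocks}\label{sec:few}

In this section and the next we assume that
\begin{equation}\label{eq:standing}
2\le q=O(d)\qquad\text{and}\qquad c(G)\le d^2\,2^{n/q}.
\end{equation}
Since $n/q<1.5(d+1)$, Lemma~\ref{lem:giant} shows that there is no giant block.

A \emph{hub} is a thin block of order at least $d/2$. By (B2) there are $O(q/d)$ hubs, and they have total order $O(q)$. For a hub $H$, put
\[
W(H)=\{v\in V(H):d_H(v)\ge d-11K^2\}.
\]
A block is \emph{major} if it is dense, or if it is a hub $H$ with $|W(H)|\ge K$. Let $m$ be the number of major blocks. All but $o(d)$ of them are light and dense.

\begin{proposition}\label{prop:few}
Assume~\eqref{eq:standing} and $m\le q$, and let $a=\lfloor n/q\rfloor$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $c(G)\ge(1-o(1))(n-ma+m)2^a$;
\item[(b)] $q\ge(1-o(1))d$ and $c(G)\ge(1-o(1))(q+d)2^{d+1}$.
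\end{enumerate}
\end{proposition}

The first step is to locate almost every vertex.

\begin{lemma}\label{lem:cover}
All but at most $6q/K$ vertices lie in the core of a dense block or in $W(H)$ for a hub $H$.
\end{lemma}

\begin{proof}
By (B2) and (B3), at most $3q/K$ vertices lie in more than $K$ blocks, and at most $3q/K$ lie in two or more heavy blocks. Let $v$ be any other vertex. If $d_B(v)\ge11K$ for some light block $B$, then $v$ has at least $10K$ inner neighbours in $B$, so $B$ is dense and $v\in B^*$. Otherwise $d_B(v)\ge d-11K^2$ for some heavy block $B$. If $B$ is dense then $v\in B^*$, and if not then $B$ is a hub and $v\in W(B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
If there is a hub, then $q=\Omega(d)$, so $n/q=d+O(1)$ and $c(G)\le2^{d+O(\log d)}$. Hence Lemma~\ref{lem:hub} applies to every hub $H$, with $W=W(H)$.

Suppose first that $|W(H)|\le(1+o(1))d$ for all hubs. Let $m_1$ be the number of dense blocks and $m_2=m-m_1$. Lemma~\ref{lem:cover} gives $\sum|B^*|\ge n-m_2d-o(q)$, where the sum is over the dense blocks. Every integer $x$ satisfies $2^x\ge(x-a+1)2^a$, and $a-1\ge d$. Therefore
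\[
\sum2^{|B^*|}\ge\bigl(n-m_2d-m_1(a-1)-o(q)\bigr)2^a\ge\bigl(n-m(a-1)-o(q)\bigr)2^a .
\]
As $n-m(a-1)\ge q$, Lemma~\ref{lem:dense}(i) gives (a).

Otherwise some hub $H$ has at least $(1-o(1))d$ vertices $v$ with $20\le d_H(v)<d-11K^2$. Their branches $\Br(v,H)$ are disjoint, so $q\ge\ell\ge(1-o(1))d$. By Proposition~\ref{prop:branch}(ii) with $k=2K$, each of these branches has surplus at least $1-o(1)$. By Lemma~\ref{lem:dense}(i), every core has at most $d+O(\log d)$ vertices, and by Lemma~\ref{lem:cover} the cores cover $n-O(d)$ vertices. So there are at least $q-o(d)$ light dense blocks, and Proposition~\ref{prop:branch}(i) gives (b).
\end{proof}

\section{The Overlapping Case: Deficient Families}\label{sec:many}

The \emph{deficiency} of a family $\cT$ of blocks is $(d+1)|\cT|-\bigl|\bigcup_{B\in\cT}V(B)\bigr|$.

\begin{proposition}\label{prop:many}
Assume~\eqref{eq:standing}. Fix an integer $j\ge1$ and let $k=2\lceil j/2\rceil$. If some family of major blocks has deficiency at least $j$, then $q\ge(1-o(1))d$ and
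\[
c(G)\ge(1-o(1))\bigl(m+d-D_k(d,q)\bigr)2^{d+1}.
\]
\end{proposition}

Given $\cT$, a vertex is \emph{private} if it lies in exactly one block of $\cT$, and \emph{shared} if it lies in more than one. The branch at a private cut vertex $v$ means $\Br(v,B)$, where $B$ is the block of $\cT$ containing $v$.

\begin{lemma}\label{lem:minimal}
Let $j\ge1$, and let $\cT$ be an inclusion-minimal family with deficiency at least $j$.
\begin{enumerate}
\item[(i)] Every block of $\cT$ has at most $d$ private vertices.
\item[(ii)] With at most $j(j-1)$ exceptions, the private cut vertices have pairwise disjoint branches. Hence there are at most $q+j(j-1)$ private cut vertices.
\item[(iii)] If $j=1$, then the deficiency of $\cT$ is at least $d+1-q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing a block with more than $d$ private vertices would not lower the deficiency. This proves (i).

Deficiency is additive over the connected components of the union of $\cT$. By minimality each component has positive deficiency, and so there are at most $j$ components. The branches at the private cut vertices of one component are disjoint, avoid that component, and only one of them can meet any other given component. Thus at most $j(j-1)$ of all these branches contain a block of $\cT$. Delete the nodes of $\cT$ from the block forest. Each remaining branch is the set of blocks of a resulting tree that was attached to $\cT$ by a single edge. These trees are distinct, which proves (ii).

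For (iii), by (i) every inner vertex in a block of $\cT$ has a shared neighbour. By (B3) there are at most $|\cT|-1$ shared vertices. Using (ii), the blocks of $\cT$ cover at most $(|\cT|-1)(d+1)+q$ vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Let $\cT$ be an inclusion-minimal family of major blocks with deficiency at least $j$. For $B\in\cT$, let $T_B$ be the set of private vertices $v$ of $B$ with $d_B(v)\ge20$. Put $e_B=d-|T_B|$, which is non-negative by Lemma~\ref{lem:minimal}(i).

\begin{claim}\label{cl:error}
We have $\sum_{B\in\cT}e_B=o(d)$.
\end{claim}

\begin{poc}
Let $p_B$ be the number of private cut vertices of $B$, and let $\sigma_B$ be the sum of $d_B(x)$ over the shared vertices $x$ of $B$. By Lemma~\ref{lem:minimal}(ii) and (B3),
\[
\sum_{B\in\cT}p_B=O(d)\qquad\text{and}\qquad\sum_{B\in\cT}\sigma_B\le d|\cT|.
\]
Let $B\in\cT$ be dense, with $i_B$ inner vertices. Then $i_B\ge0.99d$ and $i_B\ge d-e_B-p_B$. Every inner vertex of $B$ lies in $T_B$ and has at least $1+e_B$ neighbours outside $T_B$. Hence
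\[
\sigma_B+20p_B\ge i_B(1+e_B)\ge d-p_B+\tfrac12de_B .
\]
We sum this over the dense blocks of $\cT$. As there are only $O(1)$ hubs, we obtain
\[
\frac d2\sum_{B\in\cT\text{ dense}}e_B+\sum_{H\in\cT\text{ a hub}}\sigma_H=O(d).
\]
It remains to show that $e_H=o(d)$ for each hub $H\in\cT$. Fix $K$ vertices of $W(H)$. Their degrees in $H$ sum to $(1-o(1))Kd$. Vertices of degree less than $\sqrt K$ in $H$ contribute at most $\sqrt K|H|=o(Kd)$ to this sum, and any other vertex contributes at most $K$. So at least $(1-o(1))d$ vertices have degree at least $\sqrt K$ in $H$. At most $\sigma_H/\sqrt K=o(d)$ of them are shared, and the rest lie in $T_H$.
\end{poc}

Next we colour the vertices of the sets $T_B$ with $d$ colours, subject to two conditions:
\begin{itemize}
\item no colour is repeated within any $T_B$;
\item for each shared vertex $x$, no colour is repeated within $\bigcup_{B\in\cT:\,x\in B}(N_B(x)\cap T_B)$.
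\end{itemize}
Treat the blocks in the order given by (B3). When we reach $B$, at most one vertex $x$ of $B$ lies in an earlier block. Since $x$ has degree $d$, we can give its neighbours in $T_B$ distinct colours that respect the second condition. We then extend this to an injective colouring of $T_B$, which is possible as $|T_B|\le d$.

By Claim~\ref{cl:error}, there are $N=d-o(d)$ colours that appear in every $T_B$ and on none of the exceptional vertices of Lemma~\ref{lem:minimal}(ii). Fix such a colour, and let $v_B$ be the vertex of $T_B$ that receives it. The closed neighbourhoods $N_B[v_B]$ are pairwise disjoint, so
\[
\sum_{B\in\cT}\bigl(d-d_B(v_B)\bigr)=(d+1)|\cT|-\sum_{B\in\cT}|N_B[v_B]|\ge j\ge k-1 .
\]
Thus Proposition~\ref{prop:branch}(ii) applies to the union of the branches at those $v_B$ that are cut vertices.

We have found $N$ disjoint sets of blocks. Each contains a block of positive capacity. Such blocks have order at least $d+2$, so there are at most $q$ of them by (B3). In particular, $q\ge N$. Let $N'$ be the number of these sets with surplus less than $\phi(k)$. Then $N'=0$ unless $k\in\{4,6\}$, and in any case $N'\le N$ and $N+(k/2-1)N'\le q$. Since $\phi(4)-\frac48=\frac3{16}$ and $\phi(6)-\frac68=\frac9{64}$, the total surplus is at least
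\[
N\phi(k)-N'\bigl(\phi(k)-k/8\bigr)\ge N-D_k(N,q)=d-D_k(d,q)-o(d).
\]
There are $m-o(d)$ light dense blocks, and $D_k(d,q)\le3d/4$. Proposition~\ref{prop:branch}(i) completes the proof.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proof}

We first prove an estimate that needs no bound on $q$. A \emph{link} is a block isomorphic to $K_{d+1}$ minus an edge. Each end of the missing edge is incident with a bridge. Write $c_0=c(K_{d+1})=2^{d+1}-O(d^2)$. A link $B$ has $c(B)=c_0-(d-1)$, since only the triangles through the missing edge are lost.

\begin{lemma}\label{lem:stable}
Let $d$ be large. If no block of $G$ is a link or a copy of $K_{d+1}$, then $c(G)\ge1.1\cdot\frac n{d+1}2^{d+1}$.
\end{lemma}

\begin{proof}
Let $n_1$ be the total order of the giant blocks and of the light dense blocks with at least $d+2$ vertices. These include all end-blocks, so $n_1\ge\ell(d+1)$. Each of them satisfies
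\[
c(B)\ge(5/4-o(1))\frac{|B|}{d+1}2^{d+1}.
\]
For giant blocks this follows from Lemma~\ref{lem:giant}. For the others we have $|B|\le|B^*|+K$, and we use Lemma~\ref{lem:dense}(iii) if $|B^*|=d+1$ and Lemma~\ref{lem:dense}(i) otherwise.

Let $n_2$ be the total order of the light dense blocks with exactly $d+1$ vertices. Each has $c(B)\ge(1-o(1))2^{d+1}$. A block of order $d+1$ with $\kappa(B)\le2$ is a clique or a link. So all these blocks have $\kappa(B)\ge3$, and (B2) gives $n_2\le\ell(d+1)\le n_1$.

Every vertex not yet counted lies in a heavy dense block, or in a thin block with $\kappa(B)\ge3$, or in $d$ bridges. By (B2), there are $O(\ell d/K)=o(n_1)$ such vertices. Hence
\[
\frac{d+1}{2^{d+1}}\,c(G)\ge(1-o(1))\left(\tfrac54n_1+n_2\right)\ge\left(\tfrac98-o(1)\right)n.\qedhere
\]
\end{proof}

The upper bounds use two gadgets. For even $t$, attaching a \emph{petal of degree $t$} to a vertex $v$ means taking a new copy of $K_{d+1}$, deleting a matching of $t/2$ edges, and joining $v$ to their ends. The resulting block $B$ has $c(B)\le(1+\phi(t))2^{d+1}$. If $d$ and $p\ge d+2$ are both odd, there is a $p$-vertex graph with one vertex of degree $d-1$ and all others of degree $d$. We call such a graph \emph{nearly regular}.

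\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $G$ has $u$ components isomorphic to $K_{d+1}$ and $z$ links. Delete these components. Then, one at a time, replace each link and its two bridges by a single bridge. This leaves all other $2$-connected blocks unchanged. We obtain a possibly empty $d$-regular graph $G_0$ on $n_0=n-(u+z)(d+1)$ vertices, to which Lemma~\ref{lem:stable} applies. Moreover,
\begin{equation}\label{eq:excess}
\Cyc(G)-1-\frac n{d+1}(2^{d+1}-1)=\left(c(G_0)-\frac{n_0}{d+1}c_0\right)-z(d-1).
\end{equation}
The bracket is zero if $G_0$ is empty and positive otherwise. If $d$ is even, then $G$ has no bridge, so $z=0$ and (i) follows. Part (ii) follows from $z\le n/(d+1)$.

For odd $d$, a \emph{chain} consists of $z$ links joined in a row by bridges, with a nearly regular graph of order $d+2$ attached by a bridge at each end. To see that (i) and (ii) are sharp for large $n$, take disjoint cliques or a chain, respectively, and add one $d$-regular graph with between $d+1$ and $2d+1$ vertices.

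For (iii), let $n=q(d+1)$ and $n_0=q_0(d+1)$. If $z=0$, then~\eqref{eq:excess} is positive unless $G=qK_{d+1}$. Suppose that $z\ge1$. Then $G_0$ has a bridge, so $q_0\ge2$ by (B1). We show that
\begin{equation}\label{eq:bridge}
c(G_0)\ge\bigl(q_0+d/4-o(d)\bigr)2^{d+1}.
\end{equation}
For $q_0\ge3d$ this follows from Lemma~\ref{lem:stable}. So we may assume that $G_0$ satisfies~\eqref{eq:standing}. Let it have $m$ major blocks. If $m\le q_0-1$, then $n_0-md\ge q_0+d$, and either outcome of Proposition~\ref{prop:few} gives~\eqref{eq:bridge}.

If $m\ge q_0$, partition $V(G_0)$ into two sets joined only by a bridge. Both sets have odd size, so neither size is divisible by the even number $d+1$. Each major block lies within one of the sets. Therefore the major blocks within one of the sets form a family of positive deficiency. Proposition~\ref{prop:many} with $j=1$ now gives~\eqref{eq:bridge}.

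By~\eqref{eq:bridge}, the quantity~\eqref{eq:excess} is at least $(1-o(1))d2^{d-1}-qd$. This is positive if $q\le(1-\eps)2^{d-1}$.

Conversely, take $K_{d-1}$ with a petal of degree $2$ at each vertex, together with a chain with $z=q-d-2$ links. This graph has $q(d+1)$ vertices, and~\eqref{eq:excess} is at most $(d/4+O(1))2^{d+1}-z(d-1)$. This is negative if $q\ge(1+\eps)2^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Phi=\Phi(n,d)$ and $D=D_k(h,q)$. We have $\Phi=\sum_{i=1}^q2^{n_i}$, where the $n_i\in\{a,a+1\}$ sum to $n$. Hence
\begin{equation}\label{eq:sizes}
q2^{n/q}\le\Phi\le2q2^{n/q},\qquad\Phi\ge(q+r)2^{d+1}\ge2h\,2^{d+1},\qquad0\le D\le\tfrac34h .
\end{equation}
In particular $\Phi-D2^{d+1}\ge\frac58\Phi$, and the cyclic subsets with at most two vertices are negligible.

\smallskip
\noindent\textbf{The upper bound.}
Take disjoint graphs of orders $n_1,\dots,n_q$, choosing a $d$-regular graph when $dn_i$ is even and a nearly regular one otherwise. The number of nearly regular graphs is even, so we can pair them up with bridges. The resulting $d$-regular graph has $c(G)\le\Phi$. If $k\to\infty$, then $D=o(q)$ and we are done.

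So suppose that $k$ is constant. Let $h'=d+1-k\in\{h-1,h\}$, and note that $0\le r-h'=O(1)$. Start with $K_{h'}$. If $k\in\{4,6\}$, attach $k/2$ petals of degree $2$ to each of
\[
\min\left\{h',\left\lfloor\frac{q-h'}{k/2-1}\right\rfloor\right\}
\]
of its vertices. Attach one petal of degree $k$ to every vertex that has no petal yet. This uses at most $q$ copies of $K_{d+1}$, and we add disjoint copies until exactly $q$ have been used. To reach order $n$, use a $d$-regular graph on $d+1+r-h'$ vertices in place of one of these $q$ copies. Such a graph exists, because $r$ and $h'$ are even when $d$ is odd. The result is $d$-regular, and
\[
c(G)\le(q+h-D+O(1))2^{d+1}\le(1+o(1))(\Phi-D2^{d+1}).
\]

\smallskip
\noindent\textbf{The lower bound.}
If $q/d\to\infty$, then $\Phi=(1+o(1))q2^{d+1}$, and Theorem~\ref{thm:exact} gives the result. So let $q=O(d)$. By~\eqref{eq:sizes} we may assume~\eqref{eq:standing}. Note that
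\begin{equation}\label{eq:Phi}
\Phi\le(q+d+o(d))2^{d+1}\qquad\text{whenever }q\ge(1-o(1))d,
\end{equation}
because $\Phi=(q+r)2^{d+1}$ for $r\le q$, and $\Phi=2r\,2^{d+1}$ for $q\le r\le2q$.

\smallskip
\noindent\textbf{Case (a): $m\le q$.}
Here $(n-ma+m)2^a\ge\Phi$. By~\eqref{eq:Phi}, either outcome of Proposition~\ref{prop:few} gives $c(G)\ge(1-o(1))\Phi$.

\smallskip
\noindent\textbf{Case (b): $m\ge q+1$.}
The family of all major blocks has deficiency at least $(q+1)(d+1)-n=d+1-r\ge1$. By Lemma~\ref{lem:minimal}(iii), it has a subfamily with deficiency at least $d+1-q$. So some family of major blocks has deficiency at least $d+1-h$.

If $d+1-h$ is constant, apply Proposition~\ref{prop:many} with $j=d+1-h$. Since $D_k(d,q)=D+O(1)$, the result follows from~\eqref{eq:Phi}. If $d+1-h\to\infty$, then Proposition~\ref{prop:many} applies for every fixed $j$. Letting $j$ be large gives $c(G)\ge(1-o(1))(q+d)2^{d+1}\ge(1-o(1))\Phi$.
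\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:staircase}]
If $d-\sqrt n\to\infty$, then $q\le\sqrt n$ and so $k\to\infty$. If $d=o(\sqrt n)$, then $h\le d=o(q)$. In both cases $D=o(q)$, and~\eqref{eq:staircase} follows from~\eqref{eq:sizes}. The lower bound in (ii) also follows from~\eqref{eq:sizes}.

For sharpness, fix an even $k\ge2$ and take $n=(d+1-k)(d+2)$. Then $q=r=d+1-k$, $\Phi=q2^{n/q}=2q2^{d+1}$ and $d=\sqrt n+(k-3)/2+o(1)$. Theorem~\ref{thm:main} gives
\[
\cyc(n,d)\le\left(1-\frac{k+1}{2^{k+1}}+o(1)\right)q2^{n/q}.
\]
Taking $k$ large completes (i), and taking $k=2$ completes (ii).
\end{proof}

\section{The boundary case}\label{sec:boundary}

We use two known conditions for Hamiltonicity. The first is due to Nash-Williams~\cite{NW}.

\begin{theorem}[Nash-Williams]\label{thm:NW}
A $2$-connected graph $F$ with independence number $\alpha(F)$ is Hamiltonian if $\delta(F)\ge\max\{(|F|+2)/3,\alpha(F)\}$.
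\end{theorem}

The second is from~\cite[Section~3.3]{DKM}. A \emph{linear forest} is a union of vertex-disjoint paths.

\begin{lemma}[Dragani\'c, Keevash and M\"uyesser]\label{lem:DKM}
Let $1/p\ll\eps\ll1$, and let $F$ be a $p$-vertex graph in which all degrees are $p/2\pm p^{0.6}$. Let $(X,Y)$ be a partition of $V(F)$ with $0\le|Y|-|X|\le\eps p$. Suppose that $F[X,Y]$ has at least $(1/4-\eps)p^2$ edges and minimum degree at least $p/10$, and that $F[Y]$ contains a linear forest with $|Y|-|X|$ edges. Then $F$ is Hamiltonian.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
The cyclic subsets of $K_{d,d}$ are the balanced sets and the single vertices, so $\Cyc(K_{d,d})=\binom{2d}d+2d$. For even $d$, delete a matching of size $d/2$ from $K_{d,d}$ and join a new vertex to its ends. A cycle avoiding the new vertex is balanced, and a cycle through it is unbalanced by at most one. Hence $\cyc(2d+1,d)\le(4+o(1))\binom{2d}d$.

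For the lower bounds, let $G$ be $d$-regular on $n\in\{2d,2d+1\}$ vertices, and put $\Gamma=\binom n{\lfloor n/2\rfloor}$. We may assume that $\Cyc(G)=O(\Gamma)$. By (B1), $G$ is $2$-connected.

\begin{claim}
The graph $G$ has a cut with $(1-o(1))d^2$ edges.
\end{claim}

\begin{poc}
Let $S$ be a uniformly random subset of $V=V(G)$. By the Chernoff and Azuma inequalities, the following hold with probability $1-o(1/d)$, and then we call $S$ \emph{typical}. First, $|S|=d\pm d^{0.55}$ and every vertex has $d/2\pm d^{0.55}$ neighbours in $S$. Second, for every $v$, the graph $G[S]$ retains a quarter of the edges inside $V\setminus N(v)$, and a quarter of those between $N(v)$ and $V\setminus N(v)$, up to an error of $o(d^2)$.

We show that $G[S]$ is $2$-connected with probability at least $1/16-o(1)$. We may suppose that some typical $S$ does not induce a $2$-connected graph. After deleting at most one vertex, $G[S]$ then splits into two parts with no edges between them. Both have order $(1/2+o(1))d$, so each differs in $o(d)$ vertices from $N(v)\cap S$ for any of its vertices $v$. Thus $e(N(v),V\setminus N(v))=o(d^2)$. Move the $o(d)$ vertices with more than $d/2$ neighbours across this cut to the other side. Each side now induces a graph with minimum degree at least $d/3$ and $o(d^2)$ non-edges. With probability $1-o(1)$, a random subset of each side induces a graph of minimum degree at least $d/7$, which must then be $2$-connected. As $G$ is $2$-connected, two disjoint edges cross the cut. Both are retained with probability $1/16$, as required.

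Since $\Cyc(G)=o(2^n)$, some typical $S$ induces a $2$-connected graph that is not Hamiltonian. By Theorem~\ref{thm:NW}, it contains an independent set $I$ of size at least $(1/2-o(1))d$. For $v\in I$, the set $I$ contains all but $o(d)$ vertices of $S\setminus N(v)$. So $e(V\setminus N(v))=o(d^2)$, and the claim follows because $G$ is $d$-regular.
\end{poc}

Let $(A,B)$ be a maximum cut, with $\theta=|B|-|A|\ge0$. Then $\theta=o(d)$, only $o(d^2)$ edges across the cut are missing, and each vertex has at least $d/2$ neighbours across it. Counting degrees gives $e(B)-e(A)=\theta d/2$. Put $i(S)=|S\cap B|-|S\cap A|$. By Chernoff's inequality and Lemma~\ref{lem:DKM}, apart from $o(\Gamma)$ exceptions, a set $S$ is cyclic whenever $i(S)\ge0$ and $G[S\cap B]$ contains a linear forest with $i(S)$ edges.

We have $i(S)=i$ if and only if $|S\triangle A|=n/2+i-\theta/2$. So for each integer $i=\theta/2+O(1)$ there are $(1+o(1))\Gamma$ sets with $i(S)=i$. A uniformly random one, $S_i$, contains any given $u=O(1)$ vertices of $B$ with probability $2^{-u}+o(1)$. Let $\nu$ be the matching number of $G[B]$. Then $G[B]$ has a vertex cover of size $2\nu$ and maximum degree at most $d/2$, so $\theta\le2\nu$.

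Suppose that $\nu\to\infty$, and let $0\le i=\theta/2+O(1)$. If $\nu\ge3\theta$, then by Chebyshev's inequality $S_i\cap B$ spans a matching of size $(1/4-o(1))\nu\ge i$ with probability $1-o(1)$. If $\nu<3\theta$, then $\theta\to\infty$. Since $e(B)\ge\theta d/2$, at least $0.9\theta$ vertices of the cover have at least $d/120$ neighbours in $B$. With probability $1-o(1)$, at least $0.4\theta$ of them lie in $S_i$ and have at least $d/300$ neighbours in $S_i\cap B$. As $\theta=o(d)$, we can greedily choose disjoint two-edge paths centred at these vertices, with at least $0.8\theta\ge i$ edges in total. In both cases $S_i$ is cyclic with probability $1-o(1)$. This holds for arbitrarily many values of $i$, contradicting $\Cyc(G)=O(\Gamma)$.

Hence $\nu$ and $\theta$ are bounded. The sets with $i(S)=0$ give $(1-o(1))\Gamma$ cyclic subsets. If $n=2d$ and $G\ne K_{d,d}$, then $B$ spans an edge. The sets with $i(S)=1$ that contain this edge give another $(1/4-o(1))\Gamma$, so $\Cyc(G)>\Cyc(K_{d,d})$. If $n=2d+1$, then $e(B)\ge d/2$, so some $v\in B$ has $\Omega(d)$ neighbours in $B$. Almost all sets that contain $v$ and have $i(S)\in\{1,2\}$ are then cyclic. Therefore $\Cyc(G)\ge(2-o(1))\Gamma=(4-o(1))\binom{2d}d$.
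\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} and Proposition~\ref{prop:boundary} determine $\cyc(n,d)$ asymptotically for all $n\ge2d$ as $d\to\infty$. Theorem~\ref{thm:exact} determines it up to an additive constant for every large fixed $d$. Two problems remain.

First, our proofs use the regularity lemma and say nothing about small degrees. Some restriction is needed in Theorem~\ref{thm:exact}(i), since a long cycle violates it for $d=2$. It would be interesting to find the least even degree from which it holds.

Second, we have found the exact minimizer only for $n=2d$ and at the clique points covered by Theorem~\ref{thm:exact}. For other orders, an exact answer would require deciding which regular graphs on slightly more than $d+1$ vertices have the fewest cyclic subsets. These differences are too small for our estimates to detect.

\end{document}
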